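\documentclass{amsart}
\usepackage{amssymb}

\title[Direct limits of graded matrix algebras: a short proof]{A short proof of the isomorphism criterion for direct limits of graded matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NG}{\mathbb{Z}_{\ge0}G}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Kgr}{K_0^{\mathrm{gr}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
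\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\begin{abstract}
Over an algebraically closed field, a direct limit of matrix algebras graded by a finite abelian group is the tensor product of a graded-division algebra and a direct limit of matrix algebras with elementary gradings. Kochetov and Yasumura determined when two such products are isomorphic. We give a short proof of their theorem and of the absorption criterion on which it rests. The main tool is the fact that a finite-dimensional graded module over a graded-division algebra is free and is determined by its graded dimension. The proof works over any field and for any abelian grading group.
\end{abstract}
\maketitle

\section{Introduction}

The union of an increasing sequence of matrix algebras with a common identity is an infinite tensor product of matrix algebras, an observation that goes back to K\"othe \cite{Koe}. The corresponding $C^\ast$-algebras were classified by Glimm \cite{Gl}. Bratteli \cite{Bra} and Elliott \cite{Ell} extended the classification to limits of semisimple algebras, where the ordered group $K_0$, with its order-unit, takes the place of Glimm's supernatural number.

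Similar results are available in the presence of a group. For actions of compact groups, Handelman and Rossmann \cite{HR} treated the locally representable case by equivariant $K$-theory, and Wang \cite{Wang} used twisted $K$-groups to allow projective representations. For gradings by an abelian group $G$, Hazrat \cite[Ch.~5]{Haz} classified the graded ultramatricial algebras over a graded field by the ordered $\ZZ G$-module $\Kgr$ with its order-unit. His theorem covers limits of matrix algebras with elementary gradings, but matrix algebras also carry gradings that come from noncommutative graded-division algebras (see \cite{BSZ,EK}).

Limits involving these gradings were studied by Kochetov and Yasumura \cite{KY}, for finite $G$ and an algebraically closed field. They write such a limit as $\cA\otimes\cD$, where $\cA$ is a limit of matrix algebras with elementary gradings and $\cD$ is a graded-division algebra. Their main theorem \cite[Theorem 22]{KY} decides when $\cA\otimes\cD\cong\cA'\otimes\cD'$. It is deduced from a criterion for $\cA$ to absorb $\cD$ \cite[Theorem 19]{KY} and from a cancellation lemma for trivially graded matrix algebras. Both are proved by intertwining direct systems, with the help of the graded Brauer group and a graded Noether--Skolem theorem. The absorption criterion also uses a realization of $\Kgr(\cA)$ inside $\QQ G$.

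Our aim is to prove the two theorems (see Theorems \ref{absorption} and \ref{main}) without any of these tools. There are two simplifications. First, a central graded-division algebra can be cancelled from a tensor product whenever that product is a limit of matrix algebras with elementary gradings, and one conjugation does it (see Proposition \ref{cancel}). Second, absorption is a divisibility condition on the tensor factors of $\cA$. Its necessity is seen by letting $\cD$ act on a free module from the right, and its sufficiency by reordering the factors. Neither step needs the field to be algebraically closed or $G$ to be finite. We use no result of \cite{KY}. In particular, we neither need nor reprove the explicit description of $\Kgr(\cA)$ and the resulting form of Hazrat's theorem in \cite[Section 3]{KY}.

Several ideas are borrowed. Besides the statements, we take from \cite{KY} the computation of $\Kgr$ at finite stages, the grouping of factors into blocks divisible by the graded dimension of $\cD$, and the reduction to absorption by tensoring with $\cD^{\prime\,\op}$. A similar use of the contragredient representation appears in \cite{Wang}. The proof of Proposition \ref{cancel} follows the usual module-theoretic proof of the Noether--Skolem theorem; for graded versions of that theorem, see \cite{HW} and \cite[Proposition 4]{KY}. The reordering is the Eilenberg swindle, and \cite[Example 1]{KY} is an instance of it. Detecting absorption by embeddings into centralizers is familiar from the work of McDuff \cite{McD} and of Toms and Winter \cite{TW}.

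\section{Preliminaries}

Throughout, $\FF$ is an arbitrary field and $G$ is an arbitrary abelian group with identity $e$. All algebras are associative, unital, $G$-graded $\FF$-algebras. Subalgebras are graded and contain the identity, and homomorphisms preserve degrees and identities. The words \emph{central} and \emph{simple} refer to the underlying ungraded algebra. Modules are unital left modules.

\subsection{Graded spaces and graded algebras}
A finite-dimensional graded space $V$ is determined up to isomorphism by its \emph{graded dimension}
\[
\dim_G V=\sum_{g\in G}(\dim V_g)\,g\in\NG.
\]
We have $\dim_G(V\otimes W)=\dim_GV\cdot\dim_GW$ and $\dim_GV^*=\overline{\dim_GV}$, where the bar is the automorphism of the semiring $\NG$ induced by $g\mapsto g^{-1}$. Divisibility always refers to this semiring.

A linear map has degree $g$ if it multiplies degrees by $g$. If $\dim_GV=x\neq0$, the resulting grading on $\Mat_x:=\End(V)$ is called \emph{elementary}. Thus $\Mat_x\otimes\Mat_y\cong\Mat_{xy}$. We put $\Mat_x(\cC)=\Mat_x\otimes\cC$ for any algebra $\cC$.

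A \emph{graded-division algebra} $\cD$ is an algebra whose nonzero homogeneous elements are invertible; here it is always finite-dimensional. Its support $T=\{t\in G\mid \cD_t\ne0\}$ is a finite subgroup, $\cD_e$ is a division algebra, and $\cD_t=u\cD_e$ for any nonzero $u\in\cD_t$. Hence
\begin{equation}\label{dimD}
\dim_G\cD=(\dim\cD_e)\,x_T,\qquad\text{where } x_T=\sum_{t\in T}t.
\end{equation}
If $\FF$ is algebraically closed, then $\cD_e=\FF$, so $\dim_G\cD=x_T$.

We use two textbook facts about central algebras. If $\cC$ is central, the centralizer of $\cC\otimes1$ in $\cC\otimes\cR$ is $1\otimes\cR$. If $\cD$ is finite-dimensional and central simple, left and right multiplications give an isomorphism $\cD\otimes\cD^\op\to\End(\cD)$. It preserves degrees because $G$ is abelian, so
\begin{equation}\label{DDop}
\cD\otimes\cD^\op\cong\Mat_d,\qquad\text{where } d=\dim_G\cD.
\end{equation}

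\subsection{Graded modules}
The next two lemmas are standard, and we include their proofs.

\begin{lemma}\label{free}
Let $\cD$ be a graded-division algebra and $U$ a finite-dimensional graded $\cD$-module. Then $U\cong\cD\otimes W$ for a graded space $W$ that can be chosen to depend only on $\dim_GU$. In particular, $\dim_G\cD$ divides $\dim_GU$, and $\dim_GU$ determines the graded module $U$ up to isomorphism.
\end{lemma}
\begin{proof}
Fix a transversal for the support $T$ of $\cD$ in $G$. For $g$ in the transversal, let $W_g$ be the $\FF$-span of a $\cD_e$-basis of $U_g$. Put $W=\bigoplus_gW_g$. In degree $tg$, with $t\in T$, the action map $\cD\otimes W\to U$ is $\cD_t\otimes W_g\to U_{tg}$. This map is bijective for $t=e$. Multiplying by a nonzero element of $\cD_t$, we see that it is bijective for every $t$. Finally, $\dim W_g=\dim U_g/\dim\cD_e$.
\end{proof}

\begin{lemma}\label{matrix}
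Let $V\ne0$ be a finite-dimensional graded space and $\cC$ an algebra. Every finite-dimensional graded module $U$ over $\End(V)\otimes\cC$ is isomorphic to $V\otimes W$ for a graded $\cC$-module $W$, which is unique up to isomorphism.
\end{lemma}
\begin{proof}
Take $W=\Hom_{\End(V)}(V,U)$. This is a graded subspace of $\Hom(V,U)$, since $G$ is abelian, and $\cC$ acts on it by composition. Evaluation $V\otimes W\to U$ is a homomorphism of graded modules. It is bijective because, as an ungraded $\End(V)$-module, $U$ is a direct sum of copies of $V$, and the endomorphisms of the module $V$ are scalars. Uniqueness follows from $\Hom_{\End(V)}(V,V\otimes W)\cong W$.
\end{proof}

\subsection{Graded $K_0$ groups}
As in \cite{Haz,KY}, we write $\Kgr(\cA)^+$ for the monoid of isomorphism classes of finitely generated graded projective $\cA$-modules, and $\Kgr(\cA)$ for its Grothendieck group. The semiring $\NG$ acts by $(\dim_GW)[P]=[P\otimes W]$, so the elements of $G$ act by shifting degrees.

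If $\cA$ is the union of an increasing sequence of subalgebras $\cA_n$, then extension of scalars gives
\begin{equation}\label{continuity}
\Kgr(\cA)^+\cong\varinjlim\Kgr(\cA_n)^+
\end{equation}
(cf.\ \cite[Theorem 3.2.4]{Haz}). Indeed, each of these modules is given by an idempotent matrix with homogeneous entries, an isomorphism between two of them is given by a pair of matrices with homogeneous entries, and finitely many entries always lie in some $\cA_n$.

\section{Direct limits with elementary gradings}

An \emph{elementary limit} is an algebra $\cA$ that is the union of a sequence of subalgebras $\FF=\cA_0\subseteq\cA_1\subseteq\cdots$ with $\cA_n\cong\End(V_n)$ for finite-dimensional graded spaces $V_n$. These are the direct limits of matrix algebras with elementary gradings considered in \cite{KY}. We take $V_0=\FF$, in degree $e$.

Lemma \ref{matrix}, with $\cC=\FF$, gives $V_n\cong V_{n-1}\otimes W_n$ as graded $\cA_{n-1}$-modules. This identifies $\cA_n$ with $\cA_{n-1}\otimes\End(W_n)$, and the inclusion of $\cA_{n-1}$ with $a\mapsto a\otimes1$. Therefore
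\begin{equation}\label{product}
\cA\cong\bigotimes_{i\ge1}\Mat_{a_i},\qquad\text{where } a_i=\dim_GW_i,
\end{equation}
and $\cA_n$ is the product of the first $n$ factors. Here an infinite tensor product is the direct limit of its finite subproducts, so its factors may be permuted, grouped, or replaced by isomorphic algebras. Conversely, every product as in \eqref{product} is an elementary limit.

\begin{definition}\label{divides}
For $x\in\NG$, write $x^\infty\mid(a_1,a_2,\dots)$ if for every $n\ge0$ there is $m>n$ such that $x$ divides $a_{n+1}\cdots a_m$.
\end{definition}

Clearly, inserting a term at the beginning of the sequence does not affect this condition. It has the following meaning in terms of $\Kgr$.

\begin{lemma}\label{K0}
Let $\cA$ be as in \eqref{product}. Then $K^+=\Kgr(\cA)^+$ is the direct limit of the sequence of multiplication maps
\[
\NG\xrightarrow{\ \bar a_1\ }\NG\xrightarrow{\ \bar a_2\ }\NG\longrightarrow\cdots.
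\]
For $x\in\NG$, we have $xK^+=K^+$ if and only if $\bar x^{\,\infty}\mid(a_1,a_2,\dots)$.
\end{lemma}
\begin{proof}
By Lemma \ref{matrix}, the finitely generated graded $\cA_n$-modules are the modules $V_n\otimes W$, and they are classified by $\dim_GW$. They are projective, since a shift of $V_n$ is a summand of $\cA_n\cong V_n\otimes V_n^*$. Extension of scalars from $\cA_{n-1}$ to $\cA_n$ takes $V_{n-1}$ to $V_{n-1}\otimes\End(W_n)\cong V_n\otimes W_n^*$. With \eqref{continuity}, this proves the first claim.

Let $v_n\in K^+$ be the image of $[V_n]$. Every element of $K^+$ has the form $cv_n$ for some $n$ and some $c\in\NG$. So $xK^+=K^+$ if and only if $v_n\in xK^+$ for all $n$. By the definition of a direct limit, $v_n\in xK^+$ if and only if $\bar a_{n+1}\cdots\bar a_m\in x\,\NG$ for some $m>n$.
\end{proof}

In particular, $K^+$ is cancellative, so it embeds in $\Kgr(\cA)$, and this group is torsion-free. We now come to cancellation.

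\begin{proposition}\label{cancel}
Let $\cD$ be a central graded-division algebra, and let $\cR$ and $\cR'$ be algebras. If $\cD\otimes\cR$ and $\cD\otimes\cR'$ are isomorphic to the same elementary limit $\cB$, then $\cR\cong\cR'$.
\end{proposition}
\begin{proof}
The two isomorphisms give embeddings $f,f'\colon\cD\to\cB$ whose images have centralizers isomorphic to $\cR$ and $\cR'$, respectively. Both images lie in some subalgebra $\End(U)$ of $\cB$, with $U$ a finite-dimensional graded space. Thus $U$ carries two graded $\cD$-module structures, which are isomorphic by Lemma \ref{free}. In other words, there is an invertible $u\in\End(U)_e$ such that $f'(c)=uf(c)u^{-1}$ for all $c\in\cD$. Conjugation by $u$ is an automorphism of the graded algebra $\cB$, and it maps the first centralizer onto the second.
\end{proof}

\section{Main results}

We begin with the absorption criterion. Conditions (i)--(iii) below correspond to those of \cite[Theorem 19]{KY}; see Remark \ref{comparison}.

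\begin{Thm}\label{absorption}
Let $\cA\cong\bigotimes_{i\ge1}\Mat_{a_i}$ be an elementary limit, and put $K^+=\Kgr(\cA)^+$. Let $\cD$ be a central simple graded-division algebra with support $T$, and put $d=\dim_G\cD$. The following conditions are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $\cA\otimes\cD$ is an elementary limit;
\item $dK^+=K^+$;
\item $(\dim\cD)K^+=K^+$ and $T$ acts trivially on $\Kgr(\cA)$;
\item $d^\infty\mid(a_1,a_2,\dots)$;
\item $\cA\otimes\cD\cong\cA$.
\end{enumerate}
\end{Thm}
\begin{proof}
(i) $\Rightarrow$ (iv): Fix $n$. The finite-dimensional subalgebra $\cA_n\otimes\cD$ lies in some subalgebra $\End(U)$ of $\cA\otimes\cD$. By Lemmas \ref{matrix} and \ref{free},
\[
U\cong V_n\otimes\cD\otimes W
\]
for some graded space $W$, where $\cA_n$ acts on the first factor and $\cD$ acts on the second by left multiplication. The right multiplications on the second factor form a copy of $\cD^\op$ in $\End(U)$ that commutes with $\cA_n\otimes\cD$. But the centralizer of the central algebra $\cA_n\otimes\cD$ in $\cA\otimes\cD$ is $\bigotimes_{i>n}\Mat_{a_i}$. Being finite-dimensional, $\cD^\op$ therefore embeds in $\Mat_{a_{n+1}\cdots a_m}$ for some $m>n$. So there is a graded $\cD^\op$-module of graded dimension $a_{n+1}\cdots a_m$. By Lemma \ref{free}, this product is divisible by $\dim_G\cD^\op=d$.

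(iv) $\Rightarrow$ (v): Group the factors of $\cA$ into consecutive finite blocks, each of the form $\Mat_{dc_k}$ with $c_k\in\NG$. By \eqref{DDop},
\[
\cA\cong\bigotimes_{k\ge1}\bigl(\cD\otimes\Mat_{c_k}(\cD^\op)\bigr)
\cong(\cD\otimes\cD\otimes\cdots)\otimes\bigotimes_{k\ge1}\Mat_{c_k}(\cD^\op).
\]
One more factor $\cD$ does not change the right-hand side.

(v) $\Rightarrow$ (i) is obvious, and (ii) $\Leftrightarrow$ (iv) is Lemma \ref{K0}, since $\bar d=d$ by \eqref{dimD}.

(ii) $\Leftrightarrow$ (iii): We have $td=d$ for all $t\in T$, so (ii) forces $T$ to act trivially. When $T$ acts trivially, $d$ acts as the integer $\dim\cD$.
\end{proof}

\begin{remark}\label{comparison}
Suppose that $G$ is finite and $\FF$ is algebraically closed, so $d=x_T$ and $\dim\cD=|T|$. Let $\varepsilon_j$ be the primitive idempotents of $\QQ G$, and put $K=\Kgr(\cA)$. In \cite{KY}, the second half of (iii) is written as $S\subseteq\supp(x_T)$, where
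\[
S=\{j\mid\varepsilon_j(\QQ\otimes_\ZZ K)\ne0\}\quad\text{and}\quad\supp(x_T)=\{j\mid\varepsilon_jx_T\ne0\}.
\]
The idempotent $x_T/|T|$ is the sum of the $\varepsilon_j$ with $j\in\supp(x_T)$. So the inclusion says that it acts as the identity on $\QQ\otimes_\ZZ K$. Since $K$ is torsion-free, this holds exactly when $T$ acts trivially on $K$.
\end{remark}

The isomorphism criterion now follows quickly.

\begin{Thm}\label{main}
Let $\FF$ be a field and $G$ an abelian group. Let $\cA$ and $\cA'$ be elementary limits, and let $\cD$ and $\cD'$ be central simple graded-division algebras. Write $\cD\otimes\cD^{\prime\,\op}\cong\Mat_y(\cE)$, with $y\in\NG$ and $\cE$ a graded-division algebra. Then $\cA\otimes\cD\cong\cA'\otimes\cD'$ if and only if both of the following hold:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $(\dim_G\cE)\cdot\Kgr(\cA)^+=\Kgr(\cA)^+$;
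\item $\Mat_y\otimes\cA\cong\Mat_{d'}\otimes\cA'$, where $d'=\dim_G\cD'$.
\end{enumerate}
\end{Thm}
\begin{proof}
Note that $\cE$ is central simple, because $\Mat_y(\cE)$ is. The algebras $\cB=\Mat_y\otimes\cA$ and $\cB'=\Mat_{d'}\otimes\cA'$ are elementary limits. By the hypothesis and \eqref{DDop},
\[
\cD^{\prime\,\op}\otimes(\cA\otimes\cD)\cong\cB\otimes\cE
\qquad\text{and}\qquad
\cD^{\prime\,\op}\otimes(\cA'\otimes\cD')\cong\cB'.
\]
Proposition \ref{cancel}, applied to $\cD^{\prime\,\op}$, shows that $\cA\otimes\cD\cong\cA'\otimes\cD'$ if and only if $\cB\otimes\cE\cong\cB'$. The latter makes $\cB\otimes\cE$ an elementary limit, so by Theorem \ref{absorption} it is equivalent to the pair of conditions
\[
\cB\otimes\cE\cong\cB\qquad\text{and}\qquad\cB\cong\cB'.
\]
The second of these is (ii). Write $\cA$ as in \eqref{product}. By Theorem \ref{absorption}, the first means that $(\dim_G\cE)^\infty\mid(y,a_1,a_2,\dots)$. We may drop the term $y$, and then the same theorem, applied to $\cA$, turns this condition into (i).
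\end{proof}

If $\FF$ is algebraically closed, then $\dim_G\cE=x_E$ and $d'=x_{T'}$, where $E$ and $T'$ are the supports of $\cE$ and $\cD'$. For such $\FF$ and finite $G$, Theorem \ref{main} is therefore exactly \cite[Theorem 22]{KY}.

\end{document}
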